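\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GPK}{GPK\textsuperscript{3}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}

\begin{document}

\title{Linear syzygies and intersections of two Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two generic copies of $\Gr(2,5)$ in $\bP^9$ meet in a Calabi--Yau threefold, and so do their projective duals. We give a short proof of the theorem of Borisov--C\u{a}ld\u{a}raru--Perry and Ottem--Rennemo that these threefolds are not birational. The linear syzygies of rank $4$ of either threefold sweep out the two Grassmannians defining the other. This reduces the theorem to two equations for a $10 \times 10$ matrix, whose solutions depend on at most $96$ parameters.
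\end{abstract}

\maketitle

\section{Introduction}
\label{section-intro}

Fix an algebraically closed field $k$ of characteristic $0$, and vector spaces $V$ and $W$ over it of dimensions $5$ and $10$. Put $\bP = \bP(W)$ and $\bP^\vee = \bP(W^\vee)$. Suppose we are given two isomorphisms
\[
\phi_1, \phi_2 \colon \wedge^2 V \xrightarrow{\sim} W .
\]
Each $\phi_i$ carries $\Gr(2,V) \subset \bP(\wedge^2 V)$ onto a subvariety $\Gr_i \subset \bP$, while $(\phi_i^{-1})^*$ carries $\Gr(2,V^\vee)$ onto a subvariety $\Gr_i^\vee \subset \bP^\vee$. Set
\[
X = \Gr_1 \cap \Gr_2 \subset \bP, \qquad Y = \Gr_1^\vee \cap \Gr_2^\vee \subset \bP^\vee .
\]
In the terminology of \cite{BCP}, a transverse intersection of this kind is a \emph{{\GPK} threefold}, and $X$ and $Y$ are \emph{double mirrors}. The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1.2]{BCP}, \cite[Theorem 4.1]{OR}}]
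\label{theorem-main}
If the pair $(\phi_1, \phi_2)$ is generic, then $X$ is not birational to $Y$.
\end{theorem}

Here ``generic'' means in a dense Zariski open set. Double mirrors are Calabi--Yau threefolds which are both deformation equivalent and derived equivalent. For this reason Theorem~\ref{theorem-main} settles the birational Torelli problem for Calabi--Yau threefolds in the negative, as explained in \cite{BCP, OR}.

\subsection{Earlier proofs}
A standard argument shows that birational {\GPK} threefolds are projectively equivalent. Two steps remain. One must recover the unordered pair $\{\Gr_1, \Gr_2\}$ from $X$, and one must show that a generic pair is not projectively equivalent to its dual.

Borisov, C\u{a}ld\u{a}raru, and Perry \cite{BCP} deduce the first step from slope stability of the restricted normal bundles of the $\Gr_i$, proved using Borel--Weil--Bott. For the second, they compare traces of involutions on a tangent space to a moduli stack, at a point found by computer.

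Ottem and Rennemo \cite{OR} obtain the first step from a case analysis of pencils of singular quadrics through $X$. For the second, they separate double cosets by invariant functions, which requires a multiplicity greater than one in a plethysm. Manivel \cite{manivel}, working with spinor varieties, observed that such a multiplicity is forced when the subgroup is too small to be spherical; see also \cite[\S3.1]{rampazzo}.

Kapustka and Rampazzo \cite{KR} give a third proof, by specializing to zero loci of a vector bundle on one Grassmannian. It again uses stability and Borel--Weil--Bott, together with the Matsusaka--Mumford theorem.

\subsection{Syzygies and bilinear forms}
\label{subsection-results}
We keep the outline of \cite{OR}, but replace both steps by linear algebra.

Write $S_d = \Sym^d W^\vee$. For a closed subscheme $Z \subset \bP$, let $E(Z) \subset S_2$ be the space of quadrics containing $Z$, and let
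\[
R(Z) = \ker \bigl( S_1 \otimes E(Z) \to S_3 \bigr)
\]
be the space of linear syzygies among them. For $r \in S_1 \otimes S_2$, denote by $\langle r \rangle \subset S_1$ the image of the associated map $S_2^\vee \to S_1$. Concretely, if $r = \sum \ell_j \otimes q_j$ with the $q_j$ linearly independent, then $\langle r \rangle$ is the span of the $\ell_j$. Its dimension is the \emph{rank} of $r$. We consider the set
\[
\Sigma(Z) = \bigcup_{r \in R(Z) \text{ of rank } 4} \bP \langle r \rangle \ \subset \ \bP^\vee .
\]

\begin{proposition}
\label{proposition-syzygies}
If $X = \Gr_1 \cap \Gr_2$ is a {\GPK} threefold, then $\Sigma(X) = \Gr_1^\vee \cup \Gr_2^\vee$.
\end{proposition}

This gives the first step. For the second, choose a basis $e_1, \dots, e_5$ of $V$, and use the basis $e_j \wedge e_l$, $j<l$, to regard $G = \GL(\wedge^2 V)$ as a group of $10 \times 10$ matrices. Let
\[
H = \{ \wedge^2 A \mid A \in \GL(V) \} \subset G .
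\]

\begin{proposition}
\label{proposition-count}
The set $B$ of all $g \in G$ such that
\[
g^T a g = b \quad \text{or} \quad g^{-T} a g = b \qquad \text{for some } a, b \in H
\]
is constructible of dimension at most $96$. In particular, it is not dense in $G$.
\end{proposition}

Both equations are handled by one bound on a linear space of bilinear forms.

Several ingredients are borrowed. The rank of a syzygy and the space $\langle r \rangle$ are standard notions, and the link between syzygies of rank $4$ and $\Gr(2,5)$ is well known; see \cite[\S2]{bothmer-K3} and \cite{bothmer-generic}. The resolution of $\cO_X$ that we use, and the description of $E(X)$, appear in \cite[\S3, \S4.1]{OR}. The spaces of bilinear forms that we bound are computed exactly over $\bC$, by means of canonical forms, in \cite{DD, DDGMR}. A dimension count is applied to a related matrix problem in \cite[\S3]{RX}.

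The proof relies on four classical results, each stated where it is needed: the Pfaffian resolution of $\Gr(2,5)$, a Lefschetz theorem of Sommese, Kleiman's transversality theorem, and Chow's theorem on automorphisms of Grassmannians. No lemma from the earlier proofs is assumed.

\subsection{Organization of the paper}
Proposition~\ref{proposition-syzygies} is proved in \S\ref{section-geometry}, where we also recall the reduction to projective equivalence. Proposition~\ref{proposition-count} is proved in \S\ref{section-count}. The two are combined in \S\ref{section-proof}.

\subsection{Notation}
Projective spaces parameterize lines. The basis of $V^\vee$ dual to $e_1, \dots, e_5$ is $e_1^*, \dots, e_5^*$. We write $g^T$ for the transpose of a matrix and $g^{-T}$ for the inverse of $g^T$. The subgroup $H \subset G$ is closed of dimension $25$ and contains the scalars. It is stable under transposition, because $(\wedge^2 A)^T = \wedge^2 (A^T)$.

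\section{Geometry of {\GPK} threefolds}
\label{section-geometry}

Throughout this section $X = \Gr_1 \cap \Gr_2$ is a {\GPK} threefold. We compute its linear syzygies (Lemma~\ref{lemma-syzygies}), deduce Proposition~\ref{proposition-syzygies}, and then turn to birational maps (Lemma~\ref{lemma-birational}).

\subsection{The syzygies of a {\GPK} threefold}
Fix $i \in \{1,2\}$ for the moment, and identify $S_1$ with $\wedge^2 V^\vee$ using $\phi_i$. Then $M = (e_j^* \wedge e_l^*)_{j,l}$ is the generic skew $5 \times 5$ matrix of linear forms. Let $q_j \in S_2$ be $(-1)^j$ times the Pfaffian obtained by deleting its $j$-th row and column. These are the five linearly independent Pl\"ucker quadrics of $\Gr_i$, and by \cite{BE} the sequence
\begin{equation}
\label{pfaffian}
0 \to \cO(-5) \to \cO(-3)^{\oplus 5} \xrightarrow{\ M\ } \cO(-2)^{\oplus 5} \xrightarrow{(q_1, \dots, q_5)} \cO \to \cO_{\Gr_i} \to 0
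\end{equation}
is exact on $\bP$. We write its two terms of rank $5$ as $R_i \otimes \cO(-3)$ and $E_i \otimes \cO(-2)$. Here $E_i \subset S_2$ is the span of the $q_j$, and $R_i \subset S_1 \otimes E_i$ is the space of syzygies
\[
r_\xi = \sum_{j=1}^5 (\xi \wedge e_j^*) \otimes q_j, \qquad \xi \in V^\vee .
\]
For $\xi \neq 0$ the space $\langle r_\xi \rangle = \xi \wedge V^\vee$ has dimension $4$. The union of these spaces is the cone of decomposable $2$-forms. Therefore
\begin{equation}
\label{one-grassmannian}
\text{every nonzero } r \in R_i \text{ has rank } 4, \quad \text{and} \quad \bigcup_{0 \neq r \in R_i} \bP \langle r \rangle = \Gr_i^\vee .
\end{equation}

\begin{lemma}
\label{lemma-syzygies}
The restriction map $S_1 \to \rH^0(X, \cO_X(1))$ is an isomorphism, and
\[
E(X) = E_1 \oplus E_2, \qquad R(X) = R_1 \oplus R_2 .
\]
\end{lemma}

\begin{proof}
By transversality, local equations for $\Gr_2$ form a regular sequence on $\Gr_1$, so the higher Tor sheaves of $\cO_{\Gr_1}$ and $\cO_{\Gr_2}$ vanish. The tensor product of the two resolutions \eqref{pfaffian} is thus a resolution
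\[
0 \to \cC_6 \to \cdots \to \cC_1 \to \cC_0 \to \cO_X \to 0 .
\]
Its first terms are $\cC_0 = \cO$ and
\[
\cC_1 = (E_1 \oplus E_2) \otimes \cO(-2), \qquad \cC_2 = \bigl( (R_1 \oplus R_2) \otimes \cO(-3) \bigr) \oplus \cO(-4)^{\oplus 25},
\]
and the remaining terms are sums of line bundles $\cO(-d)$ with $d \geq 5$.

This sequence stays exact after twisting by any $\cO(t)$ and taking global sections. Indeed, let $\cK_j$ be the image of $\cC_j \to \cC_{j-1}$, for $1 \leq j \leq 6$. Line bundles on $\bP^9$ have no cohomology in degrees $1, \dots, 8$, so
\[
\rH^1(\cK_j(t)) \cong \rH^{2}(\cK_{j+1}(t)) \cong \cdots \cong \rH^{7-j}(\cC_6(t)) = 0 .
\]
For $t = 1$ we obtain the first assertion. For $t = 2$ and $t = 3$ we obtain the exact sequences
\begin{gather*}
0 \to E_1 \oplus E_2 \to S_2 \to \rH^0(X, \cO_X(2)), \\
0 \to R_1 \oplus R_2 \to S_1 \otimes (E_1 \oplus E_2) \to S_3,
\end{gather*}
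which give the other two.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition-syzygies}]
Since $R_i \subset R(X)$, we have $\Gr_i^\vee \subset \Sigma(X)$ by \eqref{one-grassmannian}. Conversely, let $r \in R(X)$ have rank $4$. By Lemma~\ref{lemma-syzygies} we can write $r = r_1 + r_2$ with $r_i \in R_i$, and since $E_1 \cap E_2 = 0$ we have
\[
\langle r \rangle = \langle r_1 \rangle + \langle r_2 \rangle .
\]
Choose $i$ with $r_i \neq 0$. By \eqref{one-grassmannian} the subspace $\langle r_i \rangle \subset \langle r \rangle$ already has dimension $4$. Hence $\bP \langle r \rangle = \bP \langle r_i \rangle \subset \Gr_i^\vee$.
\end{proof}

\subsection{Birational maps}
The next lemma is the standard reduction mentioned in the introduction. We include the argument, following \cite[Lemma 3.3 and proof of Theorem 4.1]{OR}.

\begin{lemma}
\label{lemma-birational}
Birational {\GPK} threefolds are projectively equivalent.
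\end{lemma}

\begin{proof}
Since $\omega_{\Gr_i} \cong \cO(-5)$ and $\omega_{\bP} \cong \cO(-10)$, adjunction gives $\omega_X \cong \cO_X$.

Next, $X$ is connected and $\Pic(X) = \bZ \cdot \cO_X(1)$. Over $\bC$, Sommese's theorem \cite{sommese} says that smooth connected closed subvarieties $Z_1, Z_2$ of a projective space satisfy
\[
\pi_j(Z_1, Z_1 \cap Z_2) = 0 \quad \text{for } j \leq \min\{\dim Z_1, \dim Z_2 + 1\} - \operatorname{codim} Z_2 .
\]
For $Z_i = \Gr_i$ the bound is $3$, so $\rH^j(\Gr_1, \bZ) \cong \rH^j(X, \bZ)$ for $j \leq 2$. Thus $X$ is connected, $\rH^1(X, \cO_X) = 0$, and $\Pic(X)$ injects into $\rH^2(X, \bZ) = \bZ \cdot c_1(\cO_X(1))$. For general $k$, descend $X$ to an algebraically closed subfield which embeds in $\bC$. Connectedness is unaffected by extensions of algebraically closed fields, and so is the Picard group when $\rH^1(X, \cO_X) = 0$.

Now let $X \dashrightarrow X'$ be a birational map of {\GPK} threefolds, and resolve it by a smooth projective threefold $\widetilde{X}$. As $\omega_X$ and $\omega_{X'}$ are trivial, $\widetilde{X}$ has a unique effective canonical divisor. Its components are exactly the exceptional divisors of $\widetilde{X} \to X$, and also exactly those of $\widetilde{X} \to X'$. The map is therefore an isomorphism in codimension one, so it identifies the Picard groups and the sections of corresponding line bundles. It matches $\cO_X(1)$ with $\cO_{X'}(1)$, these being the only generators with nonzero sections. By Lemma~\ref{lemma-syzygies} both threefolds are embedded by the complete linear systems of these bundles, so the map is linear.
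\end{proof}

\section{The dimension count}
\label{section-count}

Here we prove Proposition~\ref{proposition-count}. For $c \in G$, consider the vector space of $10 \times 10$ matrices
\[
L_c = \{ u \mid u^T = uc \} .
\]
The space $L_1$ consists of the symmetric matrices and has dimension $55$. We first show that every other $L_c$ is considerably smaller.

\subsection{Bilinear forms}

\begin{lemma}
\label{lemma-forms}
If $c \neq 1$, then $\dim L_c \leq 46$.
\end{lemma}

\begin{proof}
More generally, for an automorphism $c$ of an $n$-dimensional vector space $U$, let $L(U,c)$ be the space of bilinear forms $u$ on $U$ such that
\[
u(y,x) = u(x,cy) \quad \text{for all } x, y \in U .
\]
Thus $L_c = L(k^{10}, c)$. Take $0 \neq v \in U$, and suppose that $u \in L(U,c)$ satisfies $u(v,-) = 0$. The identities
\[
u(x,v) = u(v,cx), \qquad u(cv,cx) = u(x,cv) = u(v,x)
\]
show that $u(-,v) = 0$ and $u(cv,-) = 0$. Iterating, we see that $u$ descends to $U/U_v$, where $U_v$ is the span of $v, cv, c^2v, \dots$. So the kernel of the map $L(U,c) \to U^\vee$, $u \mapsto u(v,-)$, embeds in $L(U/U_v, c)$, and
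\begin{equation}
\label{induction}
\dim L(U,c) \leq n + \dim L(U/U_v, c) .
\end{equation}
By induction, $\dim L(U,c) \leq n(n+1)/2$ for all $U$ and $c$.

Now let $n = 10$ and $c \neq 1$. If $c$ is not a scalar, choose $v$ not to be an eigenvector. Then $\dim U/U_v \leq 8$, and \eqref{induction} gives $\dim L_c \leq 10 + 36 = 46$. If $c$ is a scalar, then every $u \in L_c$ satisfies $u = c^2 u$. So either $L_c = 0$, or $c = -1$ and $\dim L_c = 45$.
\end{proof}

\begin{lemma}
\label{lemma-not-skew}
No element of $H$ is skew-symmetric.
\end{lemma}

\begin{proof}
If $\wedge^2 A$ is skew-symmetric, then $\wedge^2(A^{-1}A^T) = -1$. Hence $A^{-1}A^T$ preserves every plane in $V$, and so every line. It is therefore a scalar $\lambda$, with $\lambda^2 = -1$. But transposing $A^T = \lambda A$ gives $\lambda^2 = 1$.
\end{proof}

\subsection{Proof of Proposition~\ref{proposition-count}}
The set $B$ is the projection to $G$ of a closed subset of $G \times H \times H$, so it is constructible. We bound the contribution of each equation.

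\medskip \noindent
\textit{The equation $g^T a g = b$.}
Fix $a, b \in H$, and let $g \in G$ be a solution. A tangent vector at $g$ to the scheme of solutions has the form $g\eta$, where $\eta^T b + b \eta = 0$. The matrix $u = b\eta$ then satisfies
\[
u^T = (\eta^T b) \, b^{-1} b^T = uc, \qquad \text{where } c = -b^{-1} b^T .
\]
By Lemma~\ref{lemma-not-skew} we have $c \neq 1$, so by Lemma~\ref{lemma-forms} the scheme of solutions has dimension at most $46$. As $a$ and $b$ vary, the solutions fill out a set of dimension at most $25 + 25 + 46 = 96$.

\medskip \noindent
\textit{The equation $g^{-T} a g = b$.}
Given a solution, put $u = ag = g^T b$. Then
\[
u^T = g^T a^T = uc, \qquad \text{where } c = b^{-1} a^T \in H .
\]
So every solution lies in the image of the set
\[
\{ (a,c,u) \mid a, c \in H, \ u \in L_c \}
\]
under the morphism $(a,c,u) \mapsto a^{-1}u$. The part of this set where $c \neq 1$ has dimension at most $25 + 25 + 46 = 96$, by Lemma~\ref{lemma-forms}. The part where $c = 1$ has dimension $25 + 55 = 80$. \qed

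\section{Proof of Theorem~\ref{theorem-main}}
\label{section-proof}

Put $g = \phi_1^{-1} \phi_2 \in G$. Identify $W$ with $\wedge^2 V$ using $\phi_1$, and identify $\wedge^2 V$ with its dual using the chosen basis. Then $\Gr_1$ and $\Gr_1^\vee$ both become $\Gr = \Gr(2,V)$, and
\[
X = \Gr \cap g \Gr, \qquad Y = \Gr \cap g^{-T} \Gr .
\]
By Kleiman's theorem \cite{kleiman}, in characteristic $0$ a generic translate of a smooth subvariety of projective space is transverse to any given smooth subvariety. Together with Proposition~\ref{proposition-count}, this gives a dense open set of $g \in G$ for which both intersections are transverse and $g \notin B$. Its preimage in the space of pairs $(\phi_1, \phi_2)$ is dense and open. We fix a pair in this preimage.

Suppose $X$ and $Y$ are birational. By Lemma~\ref{lemma-birational} there exists $p \in G$ with $pY = X$. The induced map on linear forms is $f = p^{-T}$, and by the definition of $\Sigma$ it takes $\Sigma(Y)$ onto $\Sigma(X)$. Applying Proposition~\ref{proposition-syzygies} to both threefolds, we find
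\[
f \Gr \cup fg \Gr = \Gr \cup g^{-T} \Gr .
\]
By Chow's theorem \cite{chow} (see also \cite[Theorem 10.19]{harris}), every automorphism of $\Gr$ is induced by $\GL(V)$. As $H$ contains the scalars, it is the full stabilizer of $\Gr$ in $G$. There are two ways to match the irreducible components in the last equality.
\begin{enumerate}
\item If $f\Gr = \Gr$ and $fg\Gr = g^{-T}\Gr$, then $a = f$ and $b = g^T f g$ belong to $H$, and $g^T a g = b$.
\item If $f\Gr = g^{-T}\Gr$ and $fg\Gr = \Gr$, then $a = g^T f$ and $b = fg$ belong to $H$, and $g^{-T} a g = b$.
\end{enumerate}
In either case $g \in B$, a contradiction. \qed

\end{document}
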